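\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\rn}{\mathbf{r}_n}
\newcommand{\Pc}{\Phi^{\sf c}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the sharp recovery threshold\\
in the two component Gaussian mixture model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the clustering of $n$ points drawn from two Gaussian distributions in $\RR^p$ with unknown centers $\pm\bt$, where $\|\bt\|\ge\Delta$. Ndaoud showed that exact recovery of the labels has a sharp threshold at
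$$
\bar\Delta_n^2=\sigma^2\Big(1+\sqrt{1+\tfrac{2p}{n\log n}}\Big)\log n,
$$
and that an efficient adaptive procedure attains it. We give a short proof of this theorem, for all $p$ and with no distinction of regimes.

The upper bound rests on an exact fact: each coordinate of the top eigenvector has the same sign as a leave-one-out linear classifier, provided that two eigenvectors form an acute angle. No eigenvector perturbation theorem and no refinement step is needed. The lower bound follows from a uniform prior on a sphere and Jensen's inequality. Both bounds are non-asymptotic, and they also give the sharp minimax Hamming rate. The guarantee extends to every iterate of Ndaoud's variant of Lloyd's algorithm.
\end{abstract}

\section{Introduction}

The symmetric mixture of two Gaussians is a basic test case for clustering methods. Ndaoud \cite{ndaoud} determined, in every dimension, the separation at which all of its labels can be recovered. The result is most striking in high dimension, where the labels can be found although the centers cannot be estimated. The purpose of this paper is to prove it by an elementary argument.

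\subsection{The Gaussian mixture model}

Let $n\ge2$ and $p\ge1$. The data are
\begin{equation}\label{model}
Y_i=\bt\eta_i+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
with independent standard Gaussian vectors $\xi_i\in\RR^p$. Placing them in columns, we write $Y=\bt\eta^\top+W$. The unknown pair $(\bt,\eta)$ ranges over
$$
\Omega_\Delta=\{\bt\in\RR^p:\|\bt\|\ge\Delta\}\times\{-1,1\}^n .
$$
We keep the loss, the minimax risk and the signal-to-noise ratio of \cite{ndaoud}:
\begin{gather*}
r(\hat\eta,\eta)=2\min_{\nu=\pm1}\#\{i:\hat\eta_i\ne\nu\eta_i\},\qquad
\Psi_\Delta=\inf_{\hat\eta}\sup_{(\bt,\eta)\in\Omega_\Delta}\frac1n\EE_{(\bt,\eta)}r(\hat\eta,\eta),\\
\rn=\frac{\Delta^2/\sigma^2}{\sqrt{\Delta^2/\sigma^2+p/n}} .
\end{gather*}
Estimators $\hat\eta$ take values in $\{-1,1\}^n$. Note that $r(\hat\eta,\eta)\le n$.

\medskip
\noindent{\bf Notation.}
The Euclidean and operator norms are $\|\cdot\|$ and $\|\cdot\|_{op}$, the canonical basis is $(e_i)$, and $\Pc$ is the standard Gaussian tail function. The function $\sign$ acts on each coordinate, and a zero may be sent to either of $\pm1$. The hollowed Gram matrix is
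$$
H=Y^\top Y-\diag(Y^\top Y).
$$
In asymptotic statements $n\to\infty$, while $p$, $\sigma$ and $\Delta$ may vary with $n$ in any way. The proofs are in the Appendix.

\subsection{Related literature}

\subsubsection{Recovery thresholds in the Gaussian mixture model}

Exponential error bounds were obtained by Lu and Zhou \cite{luzhou} for Lloyd's algorithm, and by Giraud and Verzelen \cite{giraud} for a semidefinite relaxation. The latter have the right signal-to-noise ratio up to a constant. The sharp threshold is due to \cite{ndaoud}.

The lower bound of \cite{ndaoud} compares any estimator with an oracle that knows all labels but one. It uses a Gaussian prior on $\bt$, which is not supported on $\Omega_\Delta$. This calls for a conditioning argument, several concentration events and a division into three regimes. The upper bound has three stages. The Davis--Kahan theorem gives a polynomial error for a spectral estimator, $\lfloor3\log n\rfloor$ iterations bring this error down to that of the oracle, and a separate tail estimate bounds the error of the oracle. The same scheme underlies the recent extension \cite{onebit} to quantized data. Chen and Yang \cite{chenyang} treat several clusters through a dual certificate, and prove a converse in probability.

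\subsubsection{Entrywise analysis of spectral methods}

Abbe, Fan and Wang \cite{afw} proved that the spectral estimator is optimal by itself. They deduce this from a general $\ell_p$ perturbation theory, built on the leave-one-out method of \cite{afwz}. Other analyses do not cover all dimensions. L\"offler, Zhang and Zhou \cite{lzz} assume $p=o(n\Delta/\sigma)$. The leave-one-out bound of Zhang and Zhou \cite{zz} for mixtures requires $\sqrt n\|\bt\|$ to exceed a multiple of $\|W\|_{op}$, which fails at the threshold when $p\gg n\log n$. The short rotation argument of \cite{lebeau} gives a central limit theorem for finitely many coordinates when $p\asymp n$.

These leave-one-out proofs all estimate how far an eigenvector moves when one observation is deleted. This suggests two questions.
\begin{itemize}
\item Clustering only uses the signs of the eigenvector. Can they be determined without such an estimate?
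\item Can one computation give the lower bound in all regimes?
\end{itemize}

\subsection{Main contribution}

We answer both questions positively, and obtain the main theorem of \cite{ndaoud} as Theorem~\ref{thm:main} below. Both halves of the proof come down to one remark. If a vector $S\neq0$ is independent of $\xi_i$, then, given $S$, the rule $\sign(Y_i^\top S)$ misses $\eta_i$ with probability
\begin{equation}\label{eq:basic}
\Pc\Big(\frac{\bt^\top S}{\sigma\|S\|}\Big).
\end{equation}
\begin{itemize}
\item \emph{Lower bound.} Under the uniform prior on the sphere $\|\bt\|=\Delta$, the oracle is a rule of this form. Since $\Pc$ is convex on $[0,\infty)$, a second moment is enough to bound its error. No concentration inequality is used.
\item \emph{Upper bound.} On a single event of high probability, each label of the spectral estimator is \emph{equal} to a rule of this form. An operator norm bound with arbitrary constants then gives the sharp exponent.
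\end{itemize}
The only results that we import for this are the textbook tail bounds for the norm of a Gaussian vector and for the singular values of a Gaussian matrix.

Several ingredients are borrowed. The estimators, the decomposition of $H$ and the comparison with the oracle come from \cite{ndaoud}. Deleting a row and a column of $H$ is the construction of \cite{afw,afwz}. The uniform prior is the usual invariant choice, and antipodal centers on a sphere were used for supervised lower bounds in \cite{rohban}. Identity \eqref{eq:identity} is classical linear algebra of the kind surveyed in \cite{denton}. What we have not seen elsewhere is its use in place of entrywise perturbation bounds, and the convexity argument for the lower bound.

\section{A non-asymptotic lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $n\ge2$, $p\ge1$ and $\Delta,\sigma>0$,
$$
\Psi_\Delta\ge\Pc\Big(\sqrt{\rn^2+3/n}\Big).
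$$
\end{theorem}

Since $\Pc(x)\asymp e^{-x^2/2}/(1+x)$ for $x\ge0$, it follows that $\Psi_\Delta\ge c\,\Pc(\rn)$ for an absolute constant $c>0$. This is the bound $c\,\Pc(\rn(1+\epsilon_n))$ of \cite[Theorem~2]{ndaoud}, with $\epsilon_n=0$.

\section{The spectral estimator}\label{sec:spectral}

Let $\hat v$ be a unit eigenvector of $H$ for its largest eigenvalue, and set
\begin{equation}\label{def:spectral}
\eta^0=\sign(\hat v).
\end{equation}
This estimator uses neither $\Delta$ nor $\sigma$. Our analysis of it rests on the following deterministic fact.

\begin{proposition}\label{prop:sign}
Let $A$ be a real symmetric matrix and fix an index $i$. Let $v$ maximize $x^\top Ax$ over all unit vectors, and let $w$ maximize it over the unit vectors with $x_i=0$. If $v^\top w>0$ and $(Aw)_i\ne0$, then
$$
v_i\,(Aw)_i>0 .
$$
\end{proposition}

For $A=H$, the vector $w$ can be computed without $Y_i$, and $(Hw)_i=Y_i^\top S$ with $S=Yw=\sum_{j\ne i}w_jY_j$. This is the situation of \eqref{eq:basic}. All we need to know about the relative position of $\hat v$ and $w$ is that their angle is acute. Put
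$$
\delta_n=\frac1{\rn}+\frac1{\sqrt n}.
$$

\begin{theorem}\label{thm:spectral}
If $\delta_n\le1/100$, then
$$
\sup_{(\bt,\eta)\in\Omega_\Delta}\frac1n\EE_{(\bt,\eta)}r(\eta^0,\eta)\le10\,\Pc\big(\rn(1-53\delta_n)\big).
$$
\end{theorem}

We have not optimized the constants. Theorems~\ref{thm:lower} and~\ref{thm:spectral} already locate the threshold and show that an efficient adaptive method reaches it.

\section{Lloyd's iterations}\label{sec:lloyd}

The upper bound of \cite{ndaoud} is stated for the iterates
\begin{equation}\label{def:iter}
\eta^{k+1}=\sign(H\eta^k),\qquad k\ge0,
\end{equation}
at $k=\lfloor3\log n\rfloor$. This section serves only to cover that estimator as well. As $\eta^0$ is already optimal, it remains to check that iterating does no harm. For this we use the one-step counting argument of \cite{luzhou,ndaoud}, which we prove again. No further probabilistic estimate is needed.

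\begin{theorem}\label{thm:lloyd}
If $\delta_n\le1/100$, then
$$
\sup_{(\bt,\eta)\in\Omega_\Delta}\frac1n\EE_{(\bt,\eta)}\sup_{k\ge0}r(\eta^k,\eta)\le\Pc\big(\rn(1-54\delta_n)\big).
$$
\end{theorem}

This gives the rate of \cite[Theorem~5]{ndaoud} for all $k$ at once, with the term $(\log\rn)/\rn$ there replaced by $1/\rn$.

\section{Asymptotic analysis and the phase transition}\label{sec:sharp}

We use the notions of recovery of \cite{ndaoud}.

\begin{definition}
An estimator $\hat\eta$ achieves \emph{exact recovery} if $\sup_{\Omega_{\Delta_n}}\EE_{(\bt,\eta)}r(\hat\eta,\eta)\to0$, and \emph{almost full recovery} if this supremum is $o(n)$. Exact recovery is \emph{impossible} if $\liminf_n n\Psi_{\Delta_n}>0$.
\end{definition}

By Theorems~\ref{thm:lower} and~\ref{thm:spectral}, almost full recovery can be achieved if and only if $\rn\to\infty$. In that case $\Psi_{\Delta_n}=\exp(-(1+o(1))\rn^2/2)$. For exact recovery, let
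$$
\bar\Delta_n^2=\sigma^2\bigg(1+\sqrt{1+\frac{2p}{n\log n}}\bigg)\log n .
$$

\begin{theorem}[{Ndaoud \cite[Theorem 8]{ndaoud}}]\label{thm:main}
Fix $\epsilon\in(0,1)$ and let $p=p_n$ be arbitrary.
\begin{itemize}
\item[(i)] If $\Delta_n\ge(1+\epsilon)\bar\Delta_n$, then $\eta^k$ achieves exact recovery for every choice of $k=k_n\ge0$, including $k=0$ and $k=\lfloor3\log n\rfloor$.
\item[(ii)] If $\Delta_n\le(1-\epsilon)\bar\Delta_n$, then $n\Psi_{\Delta_n}\to\infty$. In particular, exact recovery is impossible.
\end{itemize}
\end{theorem}

By Markov's inequality, (i) implies that $\eta^k=\pm\eta$ with probability tending to one, uniformly over $\Omega_{\Delta_n}$. Part (ii) also has a version in probability, of the type proved in \cite{chenyang}. It is not needed for Theorem~\ref{thm:main}, but the same prior gives it quickly.

\begin{proposition}\label{prop:converse}
If $\Delta_n\le(1-\epsilon)\bar\Delta_n$ for a fixed $\epsilon\in(0,1)$, then
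$$
\sup_{\hat\eta}\inf_{(\bt,\eta)\in\Omega_{\Delta_n}}\PP_{(\bt,\eta)}(\hat\eta=\pm\eta)\to0 .
$$
\end{proposition}

\section{Discussion and open problems}

In the upper bounds, the Gaussian law matters in two places only: the probability bound in Lemma~\ref{lem:event}, and the tail of one linear form in Lemma~\ref{lem:margin}. The argument therefore applies to other noise with independent columns whenever these two estimates are available.

Two questions remain. First, Proposition~\ref{prop:sign} concerns a single eigenvector. We do not know a substitute for it with three or more clusters, where the labels are read from an eigenspace. Second, when $\rn=O(\sqrt n)$ the arguments of $\Pc$ in Theorems~\ref{thm:lower} and~\ref{thm:spectral} differ by a bounded amount. It would be interesting to determine $\Psi_\Delta$ up to a constant factor by an equally short argument.

\appendix

\section{Main proofs}

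By scaling we take $\sigma=1$. For the upper bounds we fix $(\bt,\eta)\in\Omega_\Delta$, assume that $\delta:=\delta_n\le1/100$, and write
$$
L=n\|\bt\|^2,\qquad u=\eta/\sqrt n,\qquad q=\Pc\big(\rn(1-53\delta)\big).
$$
Note that $1/n\le\delta^2$ and $\delta\rn\ge1$. Changing the sign of $\hat v$ and of all the $\eta^k$ does not affect the loss, so we assume that $u^\top\hat v\ge0$. We set $m_k=\#\{i:\eta_i^k\ne\eta_i\}$. The event $\cB$ and the two lemmas used below are in Appendix~\ref{sec:lem}.

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

Draw $\bt$ uniformly from the sphere of radius $\Delta$ and, independently, $\eta$ uniformly from $\{-1,1\}^n$. This prior is supported on $\Omega_\Delta$. The posterior probability of $\eta=z$ is proportional to
\begin{equation}\label{eq:posterior}
\EE_{\bt}\exp(\bt^\top Yz)=\EE_{\bt}\cosh(\theta_1\|Yz\|),
\end{equation}
where $\EE_{\bt}$ integrates over the prior with $Y$ fixed. This is an increasing function of $\|Yz\|$. Let $S_i=\sum_{j\ne i}\eta_jY_j$. Since $\|Y\eta\|^2=\|S_i\|^2+\|Y_i\|^2+2\eta_iY_i^\top S_i$, the best guess of $\eta_i$ from $Y$ and $(\eta_j)_{j\ne i}$ is $\sign(Y_i^\top S_i)$. By \eqref{eq:basic}, its error probability is $\EE\,\Pc(T)$, where the law of $T=\bt^\top S_i/\|S_i\|$ does not depend on $i$.

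Given an estimator $\hat\eta$, guess $\eta_i$ by $\hat\eta_i\hat\eta_{i+1}\eta_{i+1}$, with indices modulo $n$. These guesses are the same for $\hat\eta$ and $-\hat\eta$, and each wrong label spoils at most two of them. So at most $r(\hat\eta,\eta)$ guesses are wrong, and
$$
\frac1n\EE\,r(\hat\eta,\eta)\ge\EE\,\Pc(T)\ge\EE\,\Pc(|T|)\ge\Pc(\EE|T|)\ge\Pc\big(\sqrt{\EE T^2}\big),
$$
because $\Pc$ is decreasing, and convex on $[0,\infty)$.

It remains to bound $\EE T^2$. Given $\bt$, the vector $S_i/\sqrt{n-1}$ has law $\mathcal N(\sqrt{n-1}\,\bt,\mathbf I_p)$. Let $U$ and $V$ be the squared norms of its components along $\bt$ and orthogonal to $\bt$. They are independent, $\EE U=(n-1)\Delta^2+1$, $V\sim\chi^2_{p-1}$, and $T^2=\Delta^2U/(U+V)$. For $p\ge2$, the Cauchy--Schwarz inequality and $\EE V^2=(p-1)(p+1)$ give
$$
\EE\frac{V}{U+V}\ge\frac{(\EE V)^2}{\EE[V(U+V)]}=\frac{p-1}{\EE U+p+1}\ge\frac{p-1}{n\Delta^2+p+2}.
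$$
The resulting bound is trivial for $p=1$. Therefore
$$
\EE T^2\le\frac{\Delta^2(n\Delta^2+3)}{n\Delta^2+p+2}\le\rn^2+\frac3n . \eqno\square
$$

\subsection{Proof of Proposition \ref{prop:sign}}

Let $\lambda=v^\top Av$, $\mu=w^\top Aw$ and $b=(Aw)_i$. We have $Av=\lambda v$. With its $i$th coordinate removed, $w$ is an eigenvector of the corresponding principal submatrix of $A$, so $Aw=\mu w+be_i$. Taking the scalar product with $v$ gives
\begin{equation}\label{eq:identity}
(\lambda-\mu)\,v^\top w=b\,v_i .
\end{equation}
Since $b\ne0$, the vector $w$ is not an eigenvector of $A$. Hence $\mu<\lambda$, and the left side is positive. \qed

\subsection{Proof of Theorem \ref{thm:spectral}}

Fix $i$. Let $w$ maximize $x^\top Hx$ over the unit vectors with $x_i=0$, with its sign chosen so that $u^\top w\ge0$. This problem does not involve $Y_i$, so we take $w$ to be a measurable function of $(Y_j)_{j\ne i}$.

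On $\cB$, Lemma~\ref{lem:event} gives $|x^\top Hx-L(u^\top x)^2|\le9\delta L$ for every unit vector $x$. Compare $\hat v$ and $w$ with $x=(\eta-\eta_ie_i)/\sqrt{n-1}$, which is admissible in both maximizations and has $(u^\top x)^2=1-1/n$. We find that on $\cB$
$$
\min\{(u^\top\hat v)^2,(u^\top w)^2\}\ge1-\frac1n-18\delta\ge1-19\delta>\frac12 .
$$
Thus $u^\top w\ge1-19\delta$, and Lemma~\ref{lem:margin} applies to $w$. Moreover, $\hat v$ and $w$ each make an angle less than $\pi/4$ with $u$, so $\hat v^\top w>0$. By Proposition~\ref{prop:sign}, $\eta_i(Hw)_i>0$ then implies $\eta_i\hat v_i>0$. Hence
$$
\PP\big(\cB\cap\{\eta^0_i\ne\eta_i\}\big)\le\PP\big(\cB\cap\{\eta_i(Hw)_i\le0\}\big)\le q .
$$
Summing over $i$ gives
\begin{equation}\label{eq:m0}
\EE[m_0\mathbf 1_{\cB}]\le nq,
\end{equation}
and so $\EE\,r(\eta^0,\eta)\le2nq+n\PP(\cB^{\sf c})\le10nq$. \qed

\subsection{Proof of Theorem \ref{thm:lloyd}}

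Let $N=\#\{i:\eta_i(H\eta)_i\le30\delta L\}$. The vector $w=(\eta-\eta_ie_i)/\sqrt n$ satisfies $u^\top w=1-1/n$ and $\sqrt n(Hw)_i=(H\eta)_i$. So Lemma~\ref{lem:margin} gives $\EE[N\mathbf 1_\cB]\le nq$.

Suppose that $\cB$ holds and that $m_k\le\delta^2n$. By Lemma~\ref{lem:event},
$$
\|H(\eta^k-\eta)\|\le L\frac{2m_k}{\sqrt n}+9\delta L\cdot2\sqrt{m_k}\le20\delta L\sqrt{m_k}.
$$
At an index where $\eta^{k+1}$ is wrong and which is not counted by $N$, the coordinate of $H(\eta^k-\eta)$ exceeds $30\delta L$ in absolute value. Therefore $m_{k+1}\le N+m_k/2$.

Let $M=m_0+2N$. If $M\le\delta^2n$, induction gives $m_k\le M$ for all $k$. Otherwise $m_k\le n<M/\delta^2$. In both cases $\sup_km_k\le M/\delta^2\le\rn^2M$ on $\cB$. With \eqref{eq:m0}, this yields
$$
\frac1n\EE\sup_kr(\eta^k,\eta)\le6\rn^2q+\PP(\cB^{\sf c})\le7\rn^2q .
$$
To absorb the prefactor, let $x=\rn(1-53\delta)\ge0.47\,\rn$. Shifting the Gaussian density gives $q=\Pc(x)\le e^{1/2-x}\Pc(x-1)$. Finally $7\rn^2e^{1/2-x}\le1$ because $\rn\ge100$, and $x-1\ge\rn(1-54\delta)$. \qed

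\subsection{Proof of Theorem \ref{thm:main}}

The number $\bar\Delta_n^2$ is the positive root of $x^2=2(x+p/n)\log n$. So $\rn=\sqrt{2\log n}$ when $\Delta=\bar\Delta_n$. Also, $\rn/\Delta$ increases with $\Delta$.

In case (i) it follows that $\rn\ge(1+\epsilon)\sqrt{2\log n}$ and $\delta_n\to0$. Theorem~\ref{thm:spectral} for $k=0$, or Theorem~\ref{thm:lloyd} for any $k$, bounds the maximal expected loss by $n^{1-(1+\epsilon)^2+o(1)}\to0$. In case (ii) we have $\rn\le(1-\epsilon)\sqrt{2\log n}$, and Theorem~\ref{thm:lower} gives $n\Psi_{\Delta_n}\ge n^{1-(1-\epsilon)^2-o(1)}\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:converse}}

Since $\Omega_\Delta$ shrinks as $\Delta$ grows, we may take $\Delta_n=(1-\epsilon)\bar\Delta_n$. Use the prior of Section~\ref{sec:prooflower}, so that $L=n\Delta_n^2\to\infty$. By \eqref{eq:posterior}, the average probability of $\hat\eta=\pm\eta$ is largest when $\hat\eta$ maximizes $\|Yz\|$ over $z\in\{-1,1\}^n$. This estimator fails if some $T_i=\eta_iY_i^\top S_i$ is negative, because flipping $\eta_i$ then increases $\|Y\eta\|$.

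Condition on $(\bt,\eta)$. The vectors $X_i=\eta_iY_i$ are i.i.d.\ $\mathcal N(\bt,\mathbf I_p)$. Writing $\bar X$ for their average,
$$
T_i=n\|\bar X\|^2-\|X_i\|^2+n\|\bar X\|\,g_i,\qquad g_i=\bar X^\top(X_i-\bar X)/\|\bar X\| .
$$
The residuals $X_i-\bar X$ are jointly independent of $\bar X$. So $(g_i)$ has the law of $n$ independent standard Gaussian variables minus their average, and $\min_ig_i=-(1+o_{\PP}(1))\sqrt{2\log n}$. The variables $n\|\bar X\|^2$ and $\|X_i\|^2$ have means $L+p$ and $L/n+p$, and variances at most $4(L+p)$. Chebyshev's inequality and a union bound give
$$
n\|\bar X\|^2=L+p+O_{\PP}\big(\sqrt{L+p}\big),\qquad
\min_i\|X_i\|^2\ge p-O_{\PP}\big(\sqrt{n(L+p)}\big).
$$
Since $L/\sqrt{n(L+p)}=\rn\le(1-\epsilon)\sqrt{2\log n}$, we conclude that
$$
\frac{\min_iT_i}{\sqrt{n(L+p)}}\le\rn+O_{\PP}(1)-(1+o_{\PP}(1))\sqrt{2\log n},
$$
which is negative with probability tending to one. \qed

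\section{Technical lemmas}\label{sec:lem}

Let $s=\sqrt n+\rn=\delta\rn\sqrt n$ and define
$$
\cB=\big\{\|W^\top\bt\|\le s\|\bt\|\big\}\cap\Big\{\sup_{\|x\|=1}\big|\|Wx\|-\sqrt p\big|\le s\Big\}.
$$
Since $\rn$ increases with $\Delta$ and $\|\bt\|\ge\Delta$, we have
\begin{equation}\label{eq:snr}
\rn\le\frac{L}{\sqrt{n(L+p)}},\qquad\text{that is,}\qquad s\sqrt{L+p}\le\delta L .
\end{equation}

\begin{lemma}\label{lem:event}
We have $\PP(\cB^{\sf c})\le8q$. On $\cB$,
$$
\|Y\|_{op}^2\le(1+5\delta)(L+p)\qquad\text{and}\qquad\|H-Luu^\top\|_{op}\le9\delta L .
$$
\end{lemma}

\begin{proof}
We use two standard facts, valid for all $t\ge0$ \cite[Proposition~5.34 and Corollary~5.35]{vershynin}. A standard Gaussian vector in $\RR^n$ has norm at most $\sqrt n+t$ with probability at least $1-e^{-t^2/2}$. With probability at least $1-2e^{-t^2/2}$, all unit vectors $x$ satisfy
$$
\sqrt p-\sqrt n-t\le\|Wx\|\le\sqrt p+\sqrt n+t,
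$$
the first inequality being trivial when $p<n$. Taking $t=\rn$ gives $\PP(\cB^{\sf c})\le3e^{-\rn^2/2}$. Integrating the Gaussian density over $[\rn-1,\rn]$ shows that this is at most $3\sqrt{2\pi}\,\Pc(\rn-1)\le8q$.

Next, write
$$
Y^\top Y=Luu^\top+p\mathbf I_n+R,\qquad R=\eta\bt^\top W+W^\top\bt\eta^\top+(W^\top W-p\mathbf I_n).
$$
On $\cB$, by \eqref{eq:snr},
$$
\|R\|_{op}\le2s\sqrt L+2s\sqrt p+s^2\le(4\delta+\delta^2)L .
$$
This gives the bound on $\|Y\|_{op}$. Finally, $H-Luu^\top=R-\diag(R)-(L/n)\mathbf I_n$ has norm at most $2\|R\|_{op}+\delta^2L\le9\delta L$.
\end{proof}

\begin{lemma}\label{lem:margin}
Fix $i$. Let $w\in\RR^n$ be a measurable function of $(Y_j)_{j\ne i}$ with $w_i=0$ and $\|w\|\le1$. If $u^\top w\ge1-19\delta$ on $\cB$, then
$$
\PP\Big(\cB\cap\big\{\sqrt n\,\eta_i(Hw)_i\le30\delta L\big\}\Big)\le q .
$$
\end{lemma}

\begin{proof}
The vector $S=Yw$ is independent of $\xi_i$. Hence
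$$
\eta_i(Hw)_i=\eta_iY_i^\top S=\bt^\top S-\zeta\|S\|,
$$
where $\zeta=-\eta_i\xi_i^\top S/\|S\|$ is standard Gaussian (read $S/\|S\|$ as a fixed unit vector if $S=0$). On $\cB$ we have $\|S\|^2\le(1+5\delta)(L+p)$ and
$$
\sqrt n\,\bt^\top S=L\,u^\top w+\sqrt n\,\bt^\top Ww\ge(1-19\delta)L-s\sqrt L\ge(1-20\delta)L .
$$
On the event in the statement, \eqref{eq:snr} therefore gives
$$
\zeta\ge\frac{1-50\delta}{\sqrt{1+5\delta}}\cdot\frac{L}{\sqrt{n(L+p)}}\ge(1-53\delta)\,\rn .
$$
So this event is contained in $\{\zeta\ge(1-53\delta)\rn\}$, which has probability $q$.
\end{proof}

\end{document}
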